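# Inhomogeneous Floquet thermalization and its entropy clock: exact results

Claude

*Autonomous unpublished manuscript*

**Abstract.** How fast the different parts of a disordered, driven quantum chain reach infinite temperature is known mostly from simulations of short chains. These indicate a broad distribution of local timescales, and a collapse of the local temperature when the diagonal entropy is used as time. We prove results of this kind for an infinite closed system: the random-field driven Ising chain in which a set of sites, of arbitrarily low density, is turned into mutually coupled relays. Every bond thermalizes, for every field configuration. The proof rests on a sharp, field-independent bound on the relaxation time of the unmodified chain with a noisy end. At strong disorder the entropy collapse holds sample by sample and uniformly in time. For dense relays at high frequency we find an exponential tail of local times, a stretching exponent $1/2$, and an explicit master curve.

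## I. Introduction

A system can reach equilibrium everywhere and still do so at very different speeds in different places. Supercooled liquids are the familiar example, where a mixture of local rates produces nonexponential averages [1].

A quantum counterpart arises in the periodically driven Ising chain with random longitudinal fields [2,3]. Bera, Modak and Moessner [4] simulated up to 22 spins after a Néel quench and followed a local inverse temperature $\beta_j$. They reported local thermalization times with an exponential tail and a stretched exponential decay of the average. Building on Ref. [5], they also found a parameter-free collapse of different disorder strengths against the diagonal entropy. The asymptotic status of such observations is unclear. Rare-region arguments predict power laws [6], resonance models predict stretched exponentials [7], and even the avalanche criterion for thermalization [8] has been evaluated only numerically in such chains [9,10].

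Rigorous work on disordered interacting chains has concentrated on the localized side [11,12]. On the ergodic side, exact solutions come from space-time duality [13] and its extensions [14]. The closest to ours is that of Lerose, Sonner and Abanin [15], in which a semi-infinite self-dual Ising chain acts as a memoryless dephasing bath for an impurity. In open systems, bulk dephasing is known to give stretched exponentials through a distribution of local rates [16]. To our knowledge, the entropy collapse has not been derived in any closed interacting chain.

Here we derive it, after modifying the chain of Ref. [4] on a set of sites that may be arbitrarily sparse. The modified chain is closed, interacting and infinite. We reduce its local dynamics exactly (Theorem 1) and prove that every bond heats up, using a sharp bound that concerns the unmodified chain (Theorem 2). We then prove the collapse in two limits (Theorems 3 and 4). We do not prove that the closed chain thermalizes without the modification.

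## II. Driven Ising model

The Floquet operator of Refs. [2–4], in the normalization of Ref. [3], is

$$
U=e^{-ib\sum_jX_j}\;e^{-iK\sum_jZ_jZ_{j+1}-iT\sum_jw_jZ_j},
\tag{1}
$$

with

$$
K=JT,\qquad b=g\Gamma T,\qquad w_j=h+g\sqrt{1-\Gamma^2}\,G_j .
$$

The $G_j$ are independent standard Gaussians, so small $\Gamma$ means strong disorder. The standard values are $J=1$, $g=0.9045$, $h=0.8090$ and $T=0.8$. We allow any values with $\sin2K\ne0$ and $\sin 2b\neq0$, and define

$$
\lambda_\theta=\max(|\tan\theta|,|\cot\theta|),\qquad \Lambda=\lambda_b\lambda_K\ge1 .
$$

Choose a set of sites, unbounded in both directions, and call them *relays*. We make two changes.

1. The kick angle on a relay is $\pi/4$.
2. Consecutive relays $r<r'$ are coupled by the gate $e^{-i\frac\pi4Z_rZ_{r'}}$, which replaces their bond if they are adjacent.

All other bonds and all fields are kept, so the original chain is not cut. A maximal run of non-relay sites is a *segment*. The initial state is the Néel state, with $Z_j=s_j=\pm1$.

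## III. Observables

### A. Local temperature

Following Refs. [4,17], $\beta_j(n)\in[-\infty,\infty]$ minimizes the trace distance between $e^{-\beta H}/\mathrm{tr}\,e^{-\beta H}$ and the state $\rho_j(n)$ of bond $j$ after $n$ periods. The bond Hamiltonian $H$ may be any nonzero traceless Hermitian operator.

Let $D_j(n)=\|\rho_j(n)-\mathbb 1/4\|_1$. Since $\beta=0$ competes in the minimization, the best Gibbs state lies within $2D_j$ of $\mathbb 1/4$. Its energy is strictly monotonic in $\beta$, with nonzero slope at $\beta=0$. Hence $|\beta_j|\le CD_j$ once $D_j$ is small. The thermalization time is defined by $1/\tau_j=\liminf_n(-n^{-1}\log|\beta_j(n)|)$.

For the collapse we apply the same definition to one spin, with Hamiltonian $w_jZ_j+g\Gamma X_j=\epsilon_j\,\hat n_j\cdot\vec\sigma_j$, where $\hat n_j$ is a unit vector. In terms of the Bloch vector $\vec r_j$, the minimizer $\beta^{\rm s}_j$ obeys

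$$
\tanh(\epsilon_j\beta^{\rm s}_j)=-\hat n_j\cdot\vec r_j .
\tag{2}
$$

### B. Diagonal entanglement entropy

The diagonal entropy $\mathcal S$ of a block is the Shannon entropy of the diagonal of its density matrix in the $Z$ basis. A spin with $\langle Z\rangle=q$ has $\mathcal S=\log2-f(q)$, where

$$
f(q)=\sum_{k\ge1}\frac{q^{2k}}{2k(2k-1)},\qquad \frac{q^2}2\le f(q)\le q^2\log2 .
$$

Below, $\|\cdot\|$ is the Hilbert–Schmidt norm, and $\mathcal U_X$, $\mathcal U_Z$ denote conjugation by the kick layer and by the diagonal layer.

## IV. Results

### A. Density matrix evolution

**Theorem 1.** *The following hold for all fields and all $n$.*

*(a) The state of a block $[r,r']$ bounded by two relays evolves by the gates inside the block, with $r$ and $r'$ completely dephased in the $Z$ basis before each period.*

*(b) The state of a segment is $\rho(n)=\Phi^n\rho(0)$, where*

$$
\Phi=\mathcal U_X\,\mathcal U_Z\,\mathcal D .
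\tag{3}
$$

*The two layers are those of Eq. (1) on the open segment. The map $\mathcal D$ multiplies a Pauli string by $c=\cos2K$ for each end at which it carries $X$ or $Y$ (twice for a single site). For $n\ge1$, the state of the segment and its two relays at time $n+1$ is a unitary image of $\frac{\mathbb 1}{4}\otimes\rho(n)$.*

The proof is in App. A. A single relay chain thus acts as an exact bath for infinitely many interacting segments at once. An operator that enters it runs away along the relays, and no other segment can send it back.

### B. Thermalization time

We now bound the relaxation under Eq. (3) for the unmodified chain of $m$ sites. Let $\mathcal D$ be any Pauli channel that multiplies strings with $X$ or $Y$ on site 1 by numbers of modulus at most $|c|<1$. This includes dephasing and depolarizing baths. Let $P_d$ project onto the strings that act nontrivially on at least one of the sites $1,\dots,d$.

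**Theorem 2.** *(a) For all fields and all operators $A$,*

$$
\sum_{n\ge0}\|P_d\Phi^nA\|^2\le\Theta_d\|A\|^2,\qquad
\Theta_d=\frac{2(1+\lambda_b^2)}{1-c^2}\sum_{j=0}^{d-1}\Lambda^{2j}.
\tag{4}
$$

*The norm of every traceless operator is halved within $\lceil4\Theta_m\rceil$ periods. If both ends are damped, $N_m=\lceil8\Theta_{\lceil m/2\rceil}\rceil$ periods suffice.*

*(b) If site 1 alone is dephased, with factor $c$, there are fields for which halving takes at least $\frac{1-c}{4(1+c)}\lambda_b^2\Lambda^{2(m-1)}$ periods.*

*(c) Without a bath, let $UAU^\dagger=e^{i\omega}A$. Let $W_j$ be the squared norm of the part of $A$ whose strings begin at site $j$. Then $W_{j+1}\le\Lambda^2W_j$.*

The proof is in App. B. For $\Lambda>1$, the worst-case relaxation time with one noisy end is therefore of exact order $\Lambda^{2m}$. By part (c), no choice of fields gives an integral of motion whose tail amplitude falls faster than $\Lambda^{-\text{distance}}$.

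The avalanche criterion of Refs. [9,10] declares localization unstable if the slowest rate of a chain with one noisy end decreases more slowly than $4^{-m}$. That criterion is heuristic, but Theorem 2 proves that it is met, *in every sample*, when $\Lambda<2$. For the standard parameters $\Lambda=\tan(0.8)\cot(0.7236\,\Gamma)$, which is below 2 for $0.66\le\Gamma\le1$.

Combining the two theorems gives thermalization of the closed chain.

**Corollary.** *Every bond of the chain with relays reaches infinite temperature, for all fields. If the bond touches a segment of $m$ sites, then for $n\ge2$*

$$
D_j(n)\le2^{m/2-\lfloor(n-1)/N_m\rfloor},\qquad \tau_j\le \frac{N_m}{\log2}\le Cm\Lambda^m .
\tag{5}
$$

*If $\Lambda>1$ and each site is independently a relay with probability $0<p<1$, then*

$$
\mathbb E\,D_j(n)\le n^{-a+o(1)},\qquad
\mathbb P(\tau_j>t)\le t^{-a+o(1)},\qquad
a=\frac{|\log(1-p)|}{\log\Lambda}.
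$$

To obtain Eq. (5), apply Theorem 2(a) to $\rho(0)-2^{-m}\mathbb 1$, which has norm at most 1, and use $\|A\|_1\le2^{m/2}\|A\|$ with Theorem 1(b). A bond between adjacent relays is maximally mixed for $n\geq 2$ (App. A).

For random relays, the bond touches a segment of length at least $k$ with probability at most $(k+1)(1-p)^k$. This gives the bound on $\tau_j$. For the mean, take $k=\lfloor(1-\eta)\log n/\log\Lambda\rfloor$. By Eq. (5), shorter segments contribute less than any power of $n$. Then let $\eta\to0$.

An arbitrarily low density of relays thus excludes localization at every disorder strength.

### C. Synchronized dynamics

Consider a segment of $m=2\ell$ sites, with $\ell$ arbitrary, and let $\mathcal S$ be the diagonal entropy of its left half. We keep $J,g,h,T$ fixed.

**Theorem 3.** *Let $d$ be the integer in $[1,\ell]$ nearest to $\log n/(2\log\Gamma^{-1})$, with $d=1$ at $n=0$, and let $q=\langle Z_d\rangle_n$. For almost every $\{G_j\}$, as $\Gamma\to0$ and uniformly in $n\ge0$, the state of the left half is*

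$$
\Big(\frac{\mathbb 1}{2}\Big)^{\otimes(d-1)}\otimes\frac{\mathbb 1+qZ}{2}\otimes|s_{d+1}\cdots s_\ell\rangle\langle s_{d+1}\cdots s_\ell|+o(1).
\tag{6}
$$

*Moreover, $q\to s_d$ if $n\Gamma^{2d}\to0$, and $q\to0$ if $n\Gamma^{2d}\to\infty$.*

The proof is in App. C. The spin at depth $d$ melts at a time of order $\Gamma^{-2d}$, so local times within one sample differ by powers of $\Gamma$. A logarithmic front of this kind was studied numerically in Ref. [18].

The state (6) has $\mathcal S=d\log2-f(q)$. The entropy therefore fixes the *entire state* of the block, up to the sign of one polarization. Define the continuous increasing function $F$ by $F(d\log2-f(q))=d-|q|$. Since $\hat n_j\to\pm\hat z$, Eq. (2) gives

$$
\frac1\ell\sum_{j=1}^{\ell}\tanh(\epsilon_j|\beta_j^{\rm s}|)=1-\frac{F(\mathcal S)}{\ell}+o(1).
\tag{7}
$$

This collapse needs no disorder average, and $F$ is independent of the sample and of all couplings. Because $|F(\mathcal S)-\mathcal S/\log2|\le1$, the averaged data lie within $1/\ell+o(1)$ of the straight line $1-\mathbb E\mathcal S/(\ell\log2)$.

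### D. (Non-)exponential heating

A second limit is solvable at every disorder strength. Let all sites not divisible by 3 be relays. Send $T\to0$ at fixed $u=4J^2T^2n>0$, keeping the relay angles at $\pi/4$. For a non-relay spin we drop the site index and write

$$
\epsilon=\sqrt{w^2+g^2\Gamma^2},\qquad \sin\vartheta=\frac{g\Gamma}{\epsilon},\qquad t=1+\frac{w^2}{g^2\Gamma^2}.
$$

Let $\delta(u)$ be the limit of $\mathbb E[3\ell\log2-\mathcal S]/\ell$ for a block of $\ell$ cells (relay, spin, relay).

**Theorem 4.** *Let $0<\Gamma<1$ and $v=u\Gamma^2/(1-\Gamma^2)$.*

*(a) In every sample,*

$$
|\beta^{\rm s}|\to\epsilon^{-1}\operatorname{artanh}\big(|\cos\vartheta|\,e^{-u/t}\big).
\tag{8}
$$

*We denote the disorder average of this limit by $x(u)$. For every $\ell$,*

$$
\delta(u)=\mathbb E\int_0^{2\pi}\!\frac{d\phi}{2\pi}\,
f\Big(\cos^2\!\vartheta\,e^{-u/t}+\sin^2\!\vartheta\,e^{-u(1+\cos^2\vartheta)/2}\cos\phi\Big).
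\tag{9}
$$

*(b) As $s\to\infty$ and $u\to\infty$,*

$$
\log\mathbb P(t>s)\sim-\frac{\Gamma^2s}{2(1-\Gamma^2)},\qquad
\log x\sim-\sqrt{2v},\qquad
\log\delta\sim-2\sqrt v .
\tag{10}
$$

*(c) As $\Gamma\to0$ at fixed $v>0$, the pair $(x,\delta)$ converges to the master curve*

$$
x=\mathbb E\,\frac{\operatorname{artanh}e^{-vg^2/w^2}}{|w|},\qquad
\delta=\mathbb E\,f\big(e^{-vg^2/w^2}\big),\qquad w=h+gG .
\tag{11}
$$

*For $h=0$, with $K_0$ the modified Bessel function, this reads*

$$
x=\frac1g\sqrt{\frac2\pi}\sum_{k\ \rm odd}\frac{K_0(\sqrt{2kv})}{k},\qquad
\delta=\sum_{k\ge1}\frac{e^{-2\sqrt{kv}}}{2k(2k-1)} .
$$

The proof is in App. D. Each of the three observations of Ref. [4] has an exact counterpart here. The local times $t$ have an exponential tail, and the mean decays as a stretched exponential with exponent $1/2$. The disorder strength cancels from the late-time relation

$$
\delta=x^{\sqrt2+o(1)},
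\tag{12}
$$

which holds for every $0<\Gamma<1$.

The solution also shows the limits of these observations. At $\Gamma=1$ and the standard $g,h$, Eqs. (8) and (9) give the exponent 2 in place of $\sqrt2$. Both formulas are continuous in $\Gamma$, so no single continuous curve contains the data for all $\Gamma<1$. Furthermore, at any fixed $T>0$, Eq. (5) eventually cuts off the stretched exponential.

## V. Conclusions

We have proved inhomogeneous Floquet thermalization in an infinite closed Ising chain, for all fields and any density of relays. The underlying bound $\Lambda^{2m}$ is sharp, and it establishes the avalanche criterion for the original model in an explicit range of parameters.

The diagonal entropy works as a clock for two different reasons. At strong disorder the spins melt one at a time, and the entropy counts them. At high frequency, temperature and entropy are controlled by the same Gaussian tail of slow spins, and its width cancels between them.

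Thermalization of the closed chain without relays remains open. So does the accuracy of the collapse at intermediate disorder and frequency, where the simulations of Ref. [4] were performed.

## Appendix A: Proof of Theorem 1

In the Heisenberg picture the kick acts first and the diagonal layer second. Let $r^-<r<r^+$ be consecutive relays. Let $\mathcal E_r$ be the space of local operators $Z_r\otimes B$, where $B$ is supported to the right of $r$ and anticommutes with $Z_{r^+}$. These operators are off-diagonal, so their initial expectation is zero.

Suppose $O$ is supported on $[r^+,\infty)$ and anticommutes with $Z_{r^+}$. Then the diagonal layer maps $O$ into $\mathcal E_r$. Indeed, among the gates involving a site $\le r$, only the relay gate between $r$ and $r^+$ fails to commute with $O$, and it multiplies $O$ by $iZ_rZ_{r^+}$. The other gates preserve the anticommutation.

The next kick turns $Z_r\otimes B$ into $Y_r\otimes B'$, which satisfies the same hypothesis with $r$ in place of $r^+$. One period therefore maps $\mathcal E_r$ into $\mathcal E_{r^-}$. Hence all elements of $\mathcal E_r$ have zero expectation at all times. The mirror-image statement holds on the right.

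Now apply the kick to an observable in $[r,r']$ and split the result into three parts:

- The part that anticommutes with $Z_r$ escapes to the left and contributes nothing.
- The part that commutes with $Z_r$ and anticommutes with $Z_{r'}$ escapes to the right and contributes nothing.
- The rest commutes with every diagonal gate that is not inside the block.

This proves (a).

For (b), take $r'=r^+$. After dephasing and the diagonal layer, the state is a mixture in which both relays have definite $Z$. The kick turns these into $Y$ eigenstates, and the next dephasing turns each into $\mathbb 1/2$. For $n\ge1$ the dephased state is thus $\frac{\mathbb 1}4\otimes\rho(n)$. This also covers adjacent relays, where the segment is empty.

Averaging the gate $e^{-iK\sigma Z}$ over a relay value $\sigma=\pm1$ multiplies $X$ and $Y$ by $\cos2K$. This gives Eq. (3) for $n\ge1$. At $n=0$ the state is diagonal, and Eq. (3) holds trivially. ∎

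## Appendix B: Proof of Theorem 2

**Levels.** Sort the non-identity Pauli strings by their leftmost nontrivial letter. If it lies at site $j$, the string has level $2j-1$ when the letter is $X$ or $Y$, and level $2j$ when it is $Z$.

Put $Q_{2j-1}=X_j$ and $Q_{2j}=Z_jZ_{j+1}$. The gate generated by $Q_k$ leaves the span of levels $k$ and $k+1$ invariant. The other gates of its layer commute with it and preserve each of these two levels separately. The diagonal layer also preserves level 1, and $\mathcal D$ preserves every level.

Each string $S$ of level $k+1$ anticommutes with $Q_k$ and has a partner $-iQ_kS$ of level $k$. Let $v$ and $u$ be the amplitudes of $S$ and its partner. The gate maps them to

$$
u'=u\cos2\theta+v\sin2\theta,\qquad v'=v\cos2\theta-u\sin2\theta,
\tag{B1}
$$

where $\theta=b$ for odd $k$ and $\theta=K$ for even $k$. Strings of level $k$ without a partner are unchanged. As for transfer matrices of unitary band operators [19], we solve for the inner amplitudes:

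$$
\begin{pmatrix}v\\v'\end{pmatrix}=\frac1{\sin2\theta}
\begin{pmatrix}1&-\cos2\theta\\ \cos2\theta&-1\end{pmatrix}
\begin{pmatrix}u'\\u\end{pmatrix}.
$$

This matrix has norm $(1+|\cos2\theta|)/|\sin2\theta|=\lambda_\theta$. Let $a_k$ denote the squared norm in level $k$. Summing over strings gives, across the layer that contains $Q_k$,

$$
a_{k+1}^{\rm before}+a_{k+1}^{\rm after}\le\lambda_\theta^2\big(a_k^{\rm before}+a_k^{\rm after}\big).
\tag{B2}
$$

The fields have dropped out.

**Part (a).** Let $\|A\|=1$. Write $a_k(n)$, $a_k'(n)$ and $a_k''(n)$ for the level weights of $\Phi^nA$, $\mathcal D\Phi^nA$ and $\mathcal U_Z\mathcal D\Phi^nA$. Define

$$
L_k=\sum_n[a_k(n)-a_k'(n)],\qquad M_k=\sum_n[a_k(n)+a_k''(n)].
$$

Only $\mathcal D$ changes the norm, so $\sum_kL_k\le1$. Since $a_1''=a_1'\le c^2a_1$, we have $M_1\le\frac{1+c^2}{1-c^2}L_1$. Summing Eq. (B2) over time gives

$$
M_{k+1}\le\lambda_b^2M_k+a_{k+1}(0)\quad(k\text{ odd}),\qquad
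M_{k+1}\le\lambda_K^2M_k+L_{k+1}\quad(k\text{ even}).
$$

Iterate, using $\lambda_\theta\ge1$, $\sum_ka_k(0)\le1$ and $\sum_kL_k\le1$. The result is

$$
M_{2j-1}\le\frac{2\Lambda^{2(j-1)}}{1-c^2},\qquad M_{2j}\le\frac{2\lambda_b^2\Lambda^{2(j-1)}}{1-c^2}.
$$

Summing over $j\le d$ proves Eq. (4).

For traceless $A$, $P_m\Phi^nA=\Phi^nA$, and the norm does not increase with $n$. Hence $(n+1)\|\Phi^nA\|^2\le\Theta_m$, which gives the halving time. If both ends are damped, add Eq. (4) to its mirror image, with $d=\lceil m/2\rceil$. Every non-identity string is counted at least once.

**A survival estimate.** Let $\mathcal D$ dephase one or both ends, and let $P_*$ project onto the strings it damps. The total loss of norm gives $\sum_n\|P_*\Phi^nB\|^2\le\|B\|^2/(1-c^2)$. Suppose that $\zeta\Phi^\dagger A=A-V$, with $\zeta=\pm1$ and $V=P_*V$. Telescoping and the Cauchy–Schwarz inequality give

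$$
\big|\langle A,(\zeta\Phi)^nB\rangle-\langle A,B\rangle\big|
=\Big|\sum_{s<n}\langle V,(\zeta\Phi)^sB\rangle\Big|
\le\|V\|\,\|B\|\sqrt{\frac n{1-c^2}} .
\tag{B3}
$$

**Part (b).** We use the Floquet Majorana end mode [20]. Up to a phase, field angles $\pi/2$ on sites 1 and $m$ are equivalent to $K\to K+\pi/2$. We may therefore take zero fields and assume $|\tan K|=\lambda_K$.

Define normalized strings $S_{2m}\propto Z_m$ and $S_k=-iQ_kS_{k+1}$. Each $S_k$ commutes with every $Q_i$ except $Q_{k-1}$ and $Q_k$, so their span is invariant. Put $A=\sum_k\alpha_kS_k$, with $\alpha_1=1$ and $\alpha_{2j+1}=\alpha_{2j}\tan K$. For the even coefficients choose

- $\alpha_{2j}=\alpha_{2j-1}\cot b$ and $\zeta=1$, if $|\cot b|\ge1$;
- $\alpha_{2j}=-\alpha_{2j-1}\tan b$ and $\zeta=-1$, otherwise.

Let $\tilde A=\sum_k(-1)^k\alpha_kS_k$. Equation (B1) gives $\mathcal U_X\tilde A=\zeta A$ and $\mathcal U_ZA=\tilde A+2S_1$, while $\mathcal U_ZS_1=S_1$. It follows that

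$$
\zeta\Phi^\dagger A=\mathcal D(A-2S_1)=A-(1+c)S_1 .
$$

Equation (B3) with $B=A$ shows that halving requires $n\ge\frac{1-c}{4(1+c)}\|A\|^2$. Finally, $\|A\|^2\ge\alpha_{2m}^2=\lambda_b^2\Lambda^{2(m-1)}$.

**Part (c).** Let $M_k$ now be the sum of the level-$k$ weights of $A$ and $\mathcal U_ZA$. A full period restores the weights of $A$, so Eq. (B2) gives $M_{k+2}\le\Lambda^2M_k$. The kick conserves the combined weight of levels $2j-1$ and $2j$. Hence $2W_j=M_{2j-1}+M_{2j}$, and the claim follows. ∎

## Appendix C: Proof of Theorem 3

At $\Gamma=0$, the difference of two eigenphases of the segment's Floquet operator is a nonconstant affine function of the $G_j$. Its spectrum is therefore almost surely simple. Fix such a sample, with all $w_j\neq0$. Constants below may depend on the sample and on $m$, but not on $n$ or $\Gamma$.

**The state stays diagonal.** At $\Gamma=0$ the map $\Phi$ has eigenvectors $|\sigma\rangle\langle\sigma'|$, labelled by $Z$ configurations. The eigenvalue is 1 only for $\sigma=\sigma'$. Let $\Pi_0$ project onto diagonal operators.

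For small $\Gamma$, the spectral projector of $\Phi$ for the eigenvalues near 1 is $\Pi=\Pi_0+O(\Gamma)$. Since $\Phi$ is a contraction,

$$
(1-\Pi_0)\rho(n)=\Phi^n(1-\Pi)\rho(0)+O(\Gamma)=O(\Gamma).
\tag{C1}
$$

**The core is frozen.** Temporarily allow independent kick angles $b_1,\dots,b_m$. The eigenprojectors $E_\sigma$ of $U$ that continue $|\sigma\rangle\langle\sigma|$ are analytic in these angles and in the fields. The operator

$$
\tilde Z_j=\sum_\sigma\sigma_jE_\sigma=Z_j+O(\Gamma)
$$

commutes with $U$.

If $b_j=0$, then $\tilde Z_j=Z_j$. If $b_i=0$ for some $i<j$, then $Z_i$ is conserved, and in each of its sectors $U$ factorizes into a left and a right part. The $E_\sigma$ factorize accordingly, so $\tilde Z_j$ acts trivially to the left of $i$ and commutes with $Z_i$. In both cases $[Z_1,\tilde Z_j]=0$.

By analyticity, $[Z_1,\tilde Z_j]$ is divisible by $b_1\cdots b_j$. The same argument applies at the other end. With $d_j=\min(j,m+1-j)$ we obtain

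$$
\|P_*\tilde Z_j\|=O(\Gamma^{d_j}).
\tag{C2}
$$

Since $\Phi^\dagger\tilde Z_j=\mathcal D\tilde Z_j$, Eq. (B3) gives

$$
|\langle Z_j\rangle_n-s_j|\le C\big(\Gamma+\Gamma^{d_j}\sqrt n\big).
\tag{C3}
$$

**The rim is melted.** Fix $1\le k\le\ell$, and let the integer $M$ satisfy $M\Gamma^{2k}\to\infty$. We claim that, uniformly in $n\ge M$, the outer $k$ sites at both ends are maximally mixed and uncorrelated with the rest, up to $o(1)$. By decreasing $M$ we may assume $M\Gamma^{2k+2}\to0$.

We have $\Theta_k=O(\Gamma^{-2k})$. By Eq. (4) and its mirror image, at some time $n_1\in[n-M,n]$ the strings touching those sites have weight at most $2\Theta_k/M=o(1)$. Together with Eq. (C1), this gives $\rho(n_1)=B+o(1)$. Here $B$ is a polynomial with bounded coefficients in the $Z_j$ with $d_j>k$.

Replace each $Z_j$ in $B$ by $\tilde Z_j$. The result commutes with $U$ and equals $B+O(\Gamma)$. Its damped part is $O(\Gamma^{k+1})$ by Eq. (C2), because the undamped operators form an algebra. Equation (B3), applied from $n_1$ to $n$, yields

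$$
\langle B,\rho(n)\rangle=\|B\|^2+o(1).
$$

Also $\|\rho(n)\|\le\|\rho(n_1)\|=\|B\|+o(1)$. These two relations imply $\rho(n)=B+o(1)$, which proves the claim.

**Assembly.** If $d<\ell$, then $n\le\Gamma^{-2d-1}$, and Eq. (C3) shows that sites $d+1,\dots,\ell$ are in their initial pure states up to $o(1)$. If $d>1$, then $n\ge\Gamma^{-2d+1}$, and the claim applies with $k=d-1$. The remaining spin is diagonal by Eq. (C1). This proves Eq. (6).

The two limits of $q$ follow from Eq. (C3) and from the claim with $k=d$. ∎

## Appendix D: Proof of Theorem 4

**Single spin.** By Theorem 1(b), one period acts on the Bloch vector as $R(1-\kappa\Pi_{xy})$. Here $\kappa=\sin^22JT$, $\Pi_{xy}$ projects onto the $xy$ plane, and $R$ is a rotation by $2\epsilon T+O(T^3)$ about an axis $\hat n+O(T)$.

The perturbation is $O(T^2)$, while the eigenvalues of $R$ are separated by gaps of order $T$. The eigenvectors therefore change by $O(T)$, and the eigenvalues become

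$$
1-\kappa\sin^2\!\vartheta+O(T^3),\qquad
e^{\pm2i\epsilon T}\Big[1-\tfrac\kappa2(1+\cos^2\!\vartheta)\Big]+O(T^3).
$$

Starting from $\pm\hat z$, and using $1/t=\sin^2\vartheta$, we find $|\hat n\cdot\vec r|\to|\cos\vartheta|e^{-u/t}$. With Eq. (2) this proves Eq. (8). Likewise,

$$
\pm\langle Z\rangle_n=\cos^2\!\vartheta\,e^{-u/t}+\sin^2\!\vartheta\,e^{-u(1+\cos^2\vartheta)/2}\cos(2\epsilon Tn)+o(1).
\tag{D1}
$$

**Factorization of the block.** The entropy requires the joint state. We use the projection method for weak coupling [21]. Let $\Psi$ be the block channel of Theorem 1(a). Let $P$ replace the state of the $2\ell$ relays by the maximally mixed state, and put $Q=1-P$. Then

$$
\Psi=\Psi_0+T(\mathcal L_X\Psi_0+\Psi_0\mathcal L_Z)+O(T^2),\qquad \Psi_0=\mathcal B\otimes{\rm id}.
$$

Here $\mathcal L_X$ generates the kicks on non-relay spins, and $\mathcal L_Z$ generates the fields and the couplings $J$. The relay channel $\mathcal B$ is Eq. (3) with $b=K=\pi/4$ and $c=0$.

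Both $\Psi_0$ and $\mathcal L_X$ commute with $P$. By Theorem 2, $(Q\Psi_0Q)^s$ decays exponentially in $s$. For small $T$ there is thus a $\varrho<1$ such that, in operator norm,

$$
(Q\Psi Q)^s=O(\varrho^s),\qquad (Q\Psi Q)^s-(Q\Psi_0Q)^s=O(Ts\varrho^s).
$$

Since $Q\Psi P=O(T)$, it follows that $Q\rho(n)=O(T+\varrho^n)$. Eliminating $Q\rho$ gives

$$
P\rho(n+1)=P\Psi P\rho(n)+\sum_{s<n}\mathcal K_s\,\rho(n-1-s)+O(T\varrho^n),
$$

where

$$
\mathcal K_s=P\Psi Q(Q\Psi Q)^sQ\Psi P
=T^2P\mathcal L_ZQ\,\Psi_0^{s+1}Q\mathcal L_ZP+O\big(T^3(s+1)\varrho^s\big).
$$

Only the couplings $JZ_rZ_j$ connect $P$ and $Q$. The $T^2$ term is therefore a linear combination of the traces $\mathrm{tr}[Z_{r'}\mathcal B^{s+1}(Z_r)]$.

These traces vanish. At $\theta=\pi/4$, Eq. (B1) moves level $k+1$ entirely into level $k$. The first period takes $Z_r$ to an odd level. Each later period lowers that level by two, until level 1 is annihilated by dephasing. Every $Z_{r'}$, in contrast, has an even level.

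Since $P\Psi P$ is a contraction, we conclude that

$$
\rho(n)=(P\Psi P)^n\rho(0)+O(T+nT^3+\varrho^n).
$$

The error vanishes in our limit. Each non-relay spin has its own two relays, so $P\Psi P$ acts on these spins as the product of their single-spin channels. Hence $3\ell\log2-\mathcal S=\sum_jf(\langle Z_j\rangle_n)+o(1)$.

In Eq. (D1), $Tn\to\infty$, and $\epsilon$ has a probability density. By the Riemann–Lebesgue lemma the phase becomes uniform under the disorder average. This proves Eq. (9).

**Late times.** The tail of $t$ is the Gaussian tail of $w^2$. For the other two limits, put $y=w/(g\sqrt{1-\Gamma^2})=G+y_0$ and $y_1^2=\Gamma^2/(1-\Gamma^2)$, so that $u/t=v/(y^2+y_1^2)$.

Let $\chi(y)\ge0$ be polynomially bounded, and bounded below by an inverse power at large $y$. Then

$$
\log\mathbb E\big[\chi(y)\,e^{-z/(y^2+y_1^2)}\big]\sim-\sqrt{2z}\qquad(z\to\infty).
\tag{D2}
$$

For the lower bound, restrict $y$ to a unit interval at $(2z)^{1/4}$. For the upper bound, take a small $\eta>0$ and use

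$$
\tfrac12(y-y_0)^2\ge\tfrac12(1-2\eta)(y^2+y_1^2)+\tfrac12\eta y^2-C_\eta ,
$$

together with $z/\xi+(1-2\eta)\xi/2\ge\sqrt{2z(1-2\eta)}$ for $\xi>0$.

For $0\le q\le|\cos\vartheta|$ we have $q\le\operatorname{artanh}q\le q/\sin^2\vartheta$. So $x$ lies between two averages of the form (D2) with $z=v$. The bounds on $f$ show that $\delta$ is comparable to $\mathbb E[\cos^4\!\vartheta\,e^{-2u/t}]+O(e^{-u})$, which is the case $z=2v$. This proves Eq. (10).

**Master curve.** As $\Gamma\to0$ at fixed $v$, we have $|\cos\vartheta|\to1$ and $u/t\to vg^2/w^2$ almost surely. The integrand of $x$ is at most $\epsilon^{-1}\operatorname{artanh}e^{-vg^2(1-\Gamma^2)/\epsilon^2}$, which is bounded uniformly in $\epsilon>0$ and small $\Gamma$. The integrand of $\delta$ is at most $\log2$. Dominated convergence gives Eq. (11).

For $h=0$, expand $\operatorname{artanh}$ and $f$ in their power series and use

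$$
\mathbb E\,e^{-z/G^2}=e^{-\sqrt{2z}},\qquad
\mathbb E\big[|G|^{-1}e^{-z/G^2}\big]=\sqrt{2/\pi}\,K_0(\sqrt{2z}).
$$

This gives the two series. ∎
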